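\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hPol}{\operatorname{hPol}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ideal}[2]{\langle #1\mid #2\rangle}
\newcommand{\de}[1]{\textbf{#1}}

\title{A Dichotomy for Continuous Polymorphisms:\\ Taylor Spaces are H-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The continuous maps $X^n\to X$ on a space $X$ form a clone, and one can ask which identities hold in it.

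We show that every connected CW complex $X$ falls into exactly one of two classes. Either $X$ is an H-space, or all identities that $X$ satisfies, even up to homotopy, can be satisfied on a power of an arbitrary set by operations which only copy coordinates and insert a constant.

In particular, a simplicial complex has a continuous idempotent Taylor polymorphism if and only if it has a continuous Maltsev polymorphism, if and only if its components are H-spaces. This replaces Taylor's necessary condition from 1977, an abelian fundamental group, by a characterization. It is the continuous counterpart of Meyer's dichotomy for simplicial polymorphisms.

For finite complexes with residually finite fundamental group, a finite power suffices in the second case. We deduce that a system of identities holds on some connected finite complex with nonzero reduced homology if and only if it holds on a torus.
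\end{abstract}

\tableofcontents

\section{Introduction}

Algebraic structure on a space restricts its homotopy type. Taylor \cite{Tay77} showed that the fundamental group is abelian as soon as the space carries a continuous idempotent operation satisfying identities that no projection satisfies. Such operations now bear his name, and they separate the tractable from the NP-complete finite constraint satisfaction problems \cite{Bul17,Zhu20}. If the operation is a monotone map on a finite poset or a simplicial map on a finite complex, then all components are even contractible \cite{LZ05,Mey24,MO24}. This is the tame half of Meyer's dichotomy for finite simplicial complexes \cite{Mey24}.

For continuous operations contractibility fails, because $xy^{-1}z$ is a Taylor operation on every topological group. An abelian fundamental group is not sufficient either, as the $2$-sphere shows \cite{Tay00}. We determine the exact condition: \emph{a connected simplicial complex has a continuous idempotent Taylor operation if and only if it has a continuous multiplication with a unit}, that is, if and only if it is an H-space. No finiteness assumption is needed.

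This is the idempotent case of a dichotomy for arbitrary identities. We describe three settings in which it applies.

\subsection{Spaces and Equations}

Wallace \cite{Wal55} asked in 1955 which spaces admit which algebraic structures. Taylor \cite{Tay00} proved that several specific spaces satisfy only those identities that can be satisfied by projections and constants. Among them are the spheres of dimension other than $1$, $3$ and $7$, the figure eight and the surface of genus two. In his survey \cite{Tay14} he suggests that many, perhaps most, finite complexes behave similarly, and he proposes to classify the identities that hold on finite complexes.

A general theorem has to allow for powers: the space $Y\times Y$ has the operation $((a,b),(c,d))\mapsto(a,d)$, whatever $Y$ is. We show that such rearrangements of coordinates, together with constants, account for all identities on every connected complex that is not an H-space. We also carry out the proposed classification for the class of connected finite complexes with nonzero reduced homology.

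\subsection{Social Choice Functions}

In topological social choice, $X$ is a space of preferences, and a rule for $n$ agents is a continuous unanimous map $X^n\to X$. A connected finite complex with an anonymous rule for some $n\ge2$ is contractible \cite{CH83,EGH62,Wei04}. Meyer \cite{Mey24} weakened anonymity to an arbitrary Taylor condition, which only excludes dictators, and treated simplicial rules. Our theorem settles the same question for continuous rules. It also shows that if some Taylor rule exists, then there is one for three agents.

\subsection{Constraint Satisfaction Problems}

The solution complexes of a finite idempotent template with a Taylor polymorphism have contractible components \cite{SW24,Mey24}. For a template on a topological space, such as a semialgebraic one, the solution sets have a topology of their own. We obtain that a continuous idempotent Taylor polymorphism makes all their path components H-spaces, up to weak equivalence.

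\section{General Framework}

\subsection{Geometric Definitions}

A \de{complex} is a CW complex, and a simplicial complex is identified with its geometric realization. Products carry the compactly generated topology, which for countable complexes is the usual one. A connected complex has a base vertex $0$, and $0$ also denotes the constant maps to it. We write $[W,X]$ for the set of pointed homotopy classes of pointed maps. A connected complex is \de{simple} if $\pi_1$ is abelian and acts trivially on all higher homotopy groups. For standard homotopy theory we refer to \cite{Hat02,MP12}.

\begin{defi}
The \de{axes} of a map $f\colon X^n\to X$ are the maps $f_j(x)=f(0,\dots,x,\dots,0)$, with $x$ in position $j$. A \de{multiplication} on a connected complex $X$ is a class $\mu\in[X^2,X]$ whose two axes are the identity class. If one exists, $X$ is an \de{H-space}. A map $g$ between spaces with multiplications $\mu$ and $\mu'$ is an \de{H-map} if $g\mu\simeq\mu'(g\times g)$.
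\end{defi}

We write $x\cdot y$ for $\mu(x,y)$ and use three standard facts.
\begin{itemize}
\item[(H1)] If both axes of $\nu\colon X^2\to X$ are homotopy equivalences, then precomposing $\nu$ with their inverses gives a multiplication.
\item[(H2)] Given a multiplication, the equations $b\cdot x=a$ and $x\cdot b=a$ have unique solutions in $[W,X]$ for every complex $W$ \cite{Jam60}. The solution $a/b$ of the second is given by a binary operation on $X$. On homotopy groups, $\cdot$ and $/$ induce sum and difference.
\item[(H3)] An H-space is simple, and freely homotopic pointed maps into it are pointed homotopic.
\end{itemize}

Finite H-spaces are very special, as the following classical result shows.

\begin{thm}[Hopf \cite{Hop41}, Browder \cite{Bro61}]\label{thm:Browder}
Let $X$ be a connected finite complex which is an H-space and is not contractible. Then $X$ satisfies Poincar\'e duality, $\pi_2(X)=0$, and $H^*(X;\Q)$ is an exterior algebra on a nonempty set of generators of odd degree. In particular, $X$ has Euler characteristic $0$, and $\pi_j(X)\otimes\Q\ne0$ for some $j$.
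\end{thm}

\subsection{Clones and Identities}

We use abstract clones $C=(C_n)_{n\ge1}$ and clone homomorphisms as in \cite[Section 4.1]{Mey24}. A set $\Sigma$ of identities is \de{satisfied} in $C$ if its function symbols can be interpreted in $C$ so that all identities hold. Terms may be nested, and $\Sigma$ may be infinite. A constant symbol is treated as a unary symbol $e$ with the identity $e(x)=e(y)$. Clone homomorphisms preserve satisfaction.

An element $t\in C_n$ is \de{idempotent} if $t(x,\dots,x)=x$. It is \de{Taylor} if for each position $j$ it satisfies an identity $t(a_1,\dots,a_n)=t(b_1,\dots,b_n)$ with all $a_i,b_i\in\{x,y\}$ and $a_j\ne b_j$. A ternary element $m$ is \de{Maltsev} if $m(x,y,y)=x=m(y,y,x)$. Maltsev elements are idempotent and Taylor.

\begin{defi}
A \de{continuous polymorphism} of $X$ is a continuous map $X^n\to X$. The free homotopy classes of these maps form a clone $\hPol(X)$. We say that $X$ \de{satisfies} $\Sigma$ if its clone of continuous polymorphisms does, and that $X$ satisfies $\Sigma$ \de{up to homotopy} if $\hPol(X)$ does.
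\end{defi}

\begin{defi}
Let $I$ be a nonempty set. An operation $F$ on $\{0,1\}^I$ is a \de{shuffle} if for each $i\in I$ the coordinate $F(y_1,\dots,y_n)(i)$ is either constantly $0$ or equal to $y_j(i')$, where $j$ and $i'$ depend only on $i$. The shuffles form a clone $\Sh(I)$.

A set of identities is \de{$I$-undemanding} if it is satisfied in $\Sh(I)$. It is \de{strongly demanding} if it is not $I$-undemanding for any nonempty $I$.
\end{defi}

For finite $I$, this notion of being undemanding is due to Taylor \cite{Tay00,Tay14}. The formulas for shuffles define continuous operations on $Y^I$ for every pointed space $Y$. So $I$-undemanding identities hold on all these powers.

\begin{lemma}\label{lem:easy}
\begin{enumerate}
\item The identities $x\cdot e=x=e\cdot x$, with a constant $e$, are strongly demanding.
\item The idempotent elements of $\Sh(I)$ have a clone homomorphism to the clone of projections. In particular, none of them is Taylor.
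\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i\in I$. The only constant shuffle is $0$. So $x\cdot e=x$ forces $(y_1\cdot y_2)(i)=y_1(i)$, while $e\cdot x=x$ forces $(y_1\cdot y_2)(i)=y_2(i)$. This proves the first item. If $F$ is idempotent, then $F(y_1,\dots,y_n)(i)=y_j(i)$ for a unique $j$. Sending $F$ to the $j$-th projection is a clone homomorphism.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
For every connected complex $X$, exactly one of the following holds.
\begin{enumerate}
\item $X$ is an H-space.
\item There is a clone homomorphism $\hPol(X)\to\Sh(I)$ for some nonempty set $I$.
\end{enumerate}
Hence $X$ is an H-space if and only if it satisfies some strongly demanding set of identities up to homotopy.
\end{thm}

For idempotent identities this takes the following form.

\begin{thm}\label{thm:Taylor}
For a simplicial complex $X$, finite or not, these conditions are equivalent.
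\begin{enumerate}
\item Every component of $X$ is an H-space.
\item $X$ has a continuous Maltsev polymorphism.
\item $X$ has a continuous idempotent Taylor polymorphism.
\item $\hPol(X)$ contains an idempotent Taylor element.
\end{enumerate}
\end{thm}

In general $I$ has to be infinite (Example~\ref{ex:infinite}). For finite complexes we can say more.

\begin{thm}\label{thm:finite}
Let $X$ be a connected finite complex that is not an H-space. Assume that $\pi_1(X)$ is abelian or has a nonabelian finite quotient; this holds whenever $\pi_1(X)$ is residually finite. Then the set $I$ in Theorem~\ref{thm:main} can be chosen finite.
\end{thm}

A \de{linear model} of $\Sigma$ is an abelian group $A$ with homomorphisms $A^n\to A$ that satisfy $\Sigma$. The next statement has no assumption on the fundamental group.

\begin{thm}\label{thm:torus}
For a set $\Sigma$ of identities, these conditions are equivalent.
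\begin{enumerate}
\item Some connected finite complex with nonzero reduced integral homology satisfies $\Sigma$ up to homotopy.
\item $\Sigma$ has a linear model on $\Z^k$ for some $k\ge1$.
\item The torus $(\Sph^1)^k$ satisfies $\Sigma$ for some $k\ge1$.
\end{enumerate}
\end{thm}

Finally, the multiplication can be chosen so that homomorphisms respect it.

\begin{thm}\label{thm:natural}
Let $\Sigma$ be strongly demanding. Consider a set of connected finite-dimensional complexes, each equipped with operations that satisfy $\Sigma$ up to homotopy. Then these complexes have multiplications such that every map between them which commutes with the operations up to homotopy is an H-map.
\end{thm}

The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item If $X$ is not simple, its polymorphisms act on a nonabelian group. This already gives a homomorphism to some $\Sh(I)$ (Lemmas~\ref{lem:detector} and~\ref{lem:group}).
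\item If $X$ is simple, its polymorphisms act on the homotopy groups as linear forms. Either we again get a homomorphism to some $\Sh(I)$, or a single form has two disjoint sets of variables whose coefficients each generate the whole ring as a right ideal (Theorem~\ref{thm:linear}).
\item From such a form we construct a multiplication along the Postnikov tower (Theorem~\ref{thm:criterion}).
\end{itemize}
Section~\ref{sec:finite} contains the additional arguments for finite complexes, and Section~\ref{sec:conclusion} puts the pieces together.

\section{Polymorphisms}

This section is purely algebraic.

\subsection{Homomorphisms to Shuffle Clones}

A \de{zero} of a clone $C$ is an element $0\in C_1$ with $0(x)=0(y)$ and $f(0,\dots,0)=0$ for all $f\in C$. For connected $X$, the class of constant maps is a zero of $\hPol(X)$. In a clone with zero, the axes $f_j\in C_1$ of $f\in C_n$ are defined as for spaces. We write $1$ for the unary projection and compose with unary elements by juxtaposition.

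\begin{defi}
A \de{detector} in a clone $C$ with zero is a set $U\subseteq C_1$ with $1\in U$ and $0\notin U$ such that for every $f\in C_n$ there is a $j$ with
\begin{equation}\label{eq:detector}
f(g_1,\dots,g_n)\in U\iff f_jg_j\in U\qquad\text{for all }g_1,\dots,g_n\in C_1.
\end{equation}
\end{defi}

If no $f(g_1,\dots,g_n)$ lies in $U$, then \eqref{eq:detector} holds for every $j$. So only the remaining $f$ have to be checked.

\begin{lemma}\label{lem:detector}
If $C$ has a detector, then there is a clone homomorphism $C\to\Sh(I)$ for a nonempty set $I$, which is finite if $C_1$ is finite.
\end{lemma}
\begin{proof}
For $u\in C_1$ put $U_u=\{g\in C_1\mid ug\in U\}$, and let $I$ consist of the nonempty sets of this form. Then $U=U_1\in I$, and no member of $I$ contains $0$.

Let $f\in C_n$ and $V=U_u\in I$. Apply \eqref{eq:detector} to $uf$. It shows that
\[
\{(g_1,\dots,g_n)\mid f(g_1,\dots,g_n)\in V\}
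\]
is either empty or equal to $\{(g_1,\dots,g_n)\mid g_j\in V'\}$ for some $j$ and some $V'\in I$. The pair $(j,V')$ is unique, because the members of $I$ are nonempty proper subsets of $C_1$.

Define $\chi\colon C_1\to\{0,1\}^I$ by $\chi(g)(V)=1\iff g\in V$. We have shown that there is exactly one shuffle $\hat f$ with
\[
\chi(f(g_1,\dots,g_n))=\hat f(\chi(g_1),\dots,\chi(g_n))
\]
for all $g_1,\dots,g_n$. By uniqueness, $f\mapsto\hat f$ preserves projections and composition.
\end{proof}

\subsection{Nonabelian Groups}

For a group $G$, let $\hPol(G)$ be the clone of homomorphisms $G^n\to G$ modulo conjugation by elements of $G$. Its zero is the trivial endomorphism. A homomorphism $G^n\to G$ is the pointwise product of its axes, and the images of different axes commute elementwise. The next lemma extends Taylor's theorem that a group with a compatible idempotent Taylor operation is abelian \cite{Tay77}.

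\begin{lemma}\label{lem:group}
If $G$ is not abelian, then $\hPol(G)$ has a detector.
\end{lemma}
\begin{proof}
Fix a commutator $c=[a,b]\neq1$. By Zorn's lemma there is a normal subgroup $N$ that is maximal subject to $c\notin[N,G]$. Clearly $N\ne G$. Write $\approx$ for equality modulo $[N,G]$, and note that $N$ is central modulo $[N,G]$.

Let $r,s$ be endomorphisms with commuting images such that $r(x)s(x)\in xN$ for all $x$. We claim that $r(G)\subseteq N$ or $s(G)\subseteq N$. For all $x,y\in G$,
\[
s([x,y])=[r(x)s(x),s(y)]\approx[x,s(y)].
\]
The subgroup $M=r(G)N$ is normal, since $G=r(G)s(G)N$. For $x\in M$ we have $[x,s(y)]\approx1$, and so $s([M,G])\subseteq[N,G]$. If $r(G)\not\subseteq N$, then $c\in[M,G]$ by maximality, and hence $s(c)\approx1$. Symmetrically, $s(G)\not\subseteq N$ implies $r(c)\approx1$. As $c\approx[r(a)s(a),r(b)s(b)]=r(c)s(c)$ and $c\not\approx1$, the claim follows.

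Let $U$ be the set of unary classes having a representative $u$ with $u(x)\in xN$ for all $x$. Then $1\in U$ and $0\notin U$. Suppose that $f(g_1,\dots,g_n)\in U$. After conjugating $f$, we have $\prod_if_ig_i(x)\in xN$ for all $x$. For some $j$, the image of $r=f_jg_j$ is not contained in $N$. The claim, applied with $s=\prod_{i\ne j}f_ig_i$, gives $s(G)\subseteq N$ and thus $G=f_j(G)N$.

For $i\neq j$, the subgroup $f_i(G)$ commutes with $f_j(G)$, so it is central modulo $[N,G]$. Therefore $f_i(G)N$ is normal and $[f_i(G)N,G]=[N,G]$. By maximality, $f_i(G)\subseteq N$. So $f(g_1',\dots,g_n')$ and $f_jg_j'$ agree modulo $N$ for all endomorphisms $g'_1,\dots,g_n'$, which proves \eqref{eq:detector}.
\end{proof}

\subsection{Linear Clones}

Let $R$ be a ring with $1$, not necessarily commutative. A \de{linear clone} over $R$ is a set $L$ of linear forms $f_1x_1+\dots+f_nx_n$ with coefficients in $R$ that contains $0$ and the variables and is closed under substitution. We identify unary forms with elements of $R$, so the axes of a form are its coefficients. For a tuple $\bar x$ of variables of $f$, let $\ideal{f}{\bar x}$ be the right ideal generated by their coefficients.

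\begin{defi}
Let $J$ be a right ideal of $R$. A form $f$ is \de{doubly spanning modulo $J$} if its variables can be split into two disjoint tuples $\bar x$ and $\bar y$ with
\[
J+\ideal{f}{\bar x}=R=J+\ideal{f}{\bar y}.
\]
For $J=0$ we call $f$ \de{doubly spanning}.
\end{defi}

\begin{thm}\label{thm:linear}
Every linear clone contains a doubly spanning form or has a detector.
\end{thm}
\begin{proof}
Assume that $L$ contains no doubly spanning form. We will often use that congruences modulo a right ideal may be multiplied from the right. In particular, $e\equiv1$ implies $ea\equiv a$. We write $g_z$ for the coefficient of the variable $z$ in a form $g$.

Call a right ideal $K$ \emph{basic} if there is a form $g(\bar w,z)\in L$ with $K=\ideal{g}{\bar w}$ and $g_z\equiv1\pmod K$. Call a right ideal $J$ \emph{admissible} if each finite subset of $J$ lies in a basic ideal contained in $J$. The zero ideal is basic. By Zorn's lemma, there is a right ideal $J$ that is maximal among the admissible ones modulo which no form of $L$ is doubly spanning. It is proper. We show in five steps that
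\[
U=\{u\in L_1\mid u\equiv1 \pmod J\}
\]
is a detector.

\medskip\noindent\emph{Step 1. Let $h(\bar x,z)\in L$ and $J'=J+\ideal{h}{\bar x}$. If $h_z\equiv1\pmod{J'}$, then $J'$ is admissible.}

A given finite subset of $J'$, together with $1-h_z$, lies in $K'=K+\ideal{h}{\bar x}$ for some basic $K\subseteq J$. Let $g(\bar w,z)$ witness that $K$ is basic, and consider $g(\bar w,h(\bar x,z))$. Since $g_z\equiv1\pmod K$, the coefficients of $\bar w$ and $\bar x$ in this form generate $K'$. The coefficient of $z$ is $g_zh_z\equiv h_z\equiv1\pmod{K'}$. So $K'$ is basic.

\medskip\noindent\emph{Step 2. Let $h(\bar x,\bar y,z)\in L$. Suppose that $J+\ideal{h}{\bar x}$ and $J+\ideal{h}{\bar y}$ are the same right ideal $J'$, and that $h_z\equiv1\pmod{J'}$. Then $J'=J$.}

By Step 1, $J'$ is admissible. If $J'\ne J$, then some $F(\bar x',\bar y')\in L$ in new variables is doubly spanning modulo $J'$. We have
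\[
J+\ideal{h}{\bar x}+h_z\ideal{F}{\bar x'}=J'+\ideal{F}{\bar x'}=R,
\]
and likewise for $\bar y$ and $\bar y'$. So $h(\bar x,\bar y,F(\bar x',\bar y'))$ is doubly spanning modulo $J$, a contradiction.

\medskip\noindent\emph{Step 3. If $f=rx+sy\in L$ and $r\equiv1\pmod J$, then $s\in J$.}

Apply Step 2 to $f(f(z,x),y)=rs\,x+s\,y+r^2z$, using $rs\equiv s$ and $r^2\equiv1$ modulo $J$.

\medskip\noindent\emph{Step 4. If $f=rx+sy\in L$ and $r+s\equiv1\pmod J$, then $r\in J$ or $s\in J$.}

We first show $rs,sr\in J$. Put $J'=J+rsR+srR$ and consider
\begin{align*}
h&=f\bigl(f(f(z,x_1),y_1),\,f(x_2,f(y_2,z))\bigr)\\
&=r^2s\,x_1+sr\,x_2+rs\,y_1+s^2r\,y_2+(r^3+s^3)z.
\end{align*}
Modulo $J$ we have $rs\equiv r^2s+(sr)s$ and $sr\equiv(rs)r+s^2r$. Hence
\[
J+\ideal{h}{x_1,x_2}=J'=J+\ideal{h}{y_1,y_2}.
\]
Modulo $J'$ we have $r\equiv(r+s)r\equiv r^2$, and so $r^3\equiv r$. Similarly $s^3\equiv s$. Thus $h_z\equiv1\pmod{J'}$, and Step 2 gives $rs,sr\in J$.

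Next we show $rJ\subseteq J$ and $sJ\subseteq J$. Let $K\subseteq J$ be basic with witness $g$. In the form $f(g(\bar x,z),g(\bar y,z))$, the coefficients of $\bar x$ generate $rK$, those of $\bar y$ generate $sK$, and the coefficient of $z$ is $(r+s)g_z\equiv1\pmod J$. For $a\in K$ we have $ra+sa\equiv a\equiv0\pmod J$, so $J+rK=J+sK$. Step 2 gives $rK,sK\subseteq J$. As $J$ is admissible, this proves both inclusions.

Now suppose that $r,s\notin J$. Step 1, applied to $f(z,x)$ and $f(x,z)$, shows that $J+sR$ and $J+rR$ are admissible. By maximality, $L$ contains a form $F(\bar x,\bar y)$ that is doubly spanning modulo $J+sR$, and a form $G(\bar x',\bar y')$ in other variables that is doubly spanning modulo $J+rR$. Multiplying $1\in\ideal{F}{\bar x}+J+sR$ from the left by $r$ gives
\[
r\in r\ideal{F}{\bar x}+rJ+rsR\subseteq r\ideal{F}{\bar x}+J.
\]
In the same way $s\in s\ideal{G}{\bar x'}+J$. Since $r+s\equiv1$, we get
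\[
J+r\ideal{F}{\bar x}+s\ideal{G}{\bar x'}=R,
\]
and likewise for $\bar y$ and $\bar y'$. So $f(F,G)$ is doubly spanning modulo $J$, a contradiction.

\medskip\noindent\emph{Step 5. The set $U$ is a detector.}

Clearly $1\in U$ and $0\notin U$. Let $f\in L_n$ and $g_1,\dots,g_n\in L_1$ with $\sum_if_ig_i\equiv1\pmod J$. Some $r=f_jg_j$ is not in $J$. With $s=\sum_{i\ne j}f_ig_i$, the form $rx+sy$ lies in $L$. By Step 4, $s\in J$, and so $r\equiv1$. For $i\ne j$ the form $rx+f_iy$ lies in $L$, so $f_i\in J$ by Step 3. Hence $f(g_1',\dots,g_n')\equiv f_jg_j'\pmod J$ for all $g'_1,\dots,g_n'\in L_1$, which proves \eqref{eq:detector}.
\end{proof}

\section{Polymorphisms and Geometric Properties}

In this section $X$ is a simple complex. Put $\pi_*(X)=\bigoplus_{j\ge1}\pi_j(X)$, and let $R(X)$ be the ring of integer linear combinations of the endomorphisms of $\pi_*(X)$ induced by self-maps. A polymorphism $f$ acts on $\pi_*(X)$ as the linear form $\sum_if_ix_i$, where we use the same symbol for an axis and for the endomorphism it induces. These forms make up a linear clone $L(X)$ over $R(X)$. Since $X$ is simple, the form depends only on the free homotopy class of $f$. So we have a clone homomorphism $\hPol(X)\to L(X)$.

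\subsection{Some Previous Results on Continuous Polymorphisms}

Two cases of Theorem~\ref{thm:Taylor} are known. A Maltsev polymorphism $m$ gives the multiplication $m(x,0,y)$. Conversely, connected H-spaces have Maltsev operations; see \cite[Theorem 2.2.13]{BP26} for the homotopy theoretic statement. Secondly, for an idempotent symmetric polymorphism of arity $n\ge 2$, each axis acts on $\pi_*(X)$ as the inverse of $n$. So (H1) gives a multiplication. This is the classical argument for means \cite{EGH62,Wei04}.

Both arguments use an operation with two invertible axes. The Taylor identities do not supply one.

\begin{example}
Over the polynomial ring $\Z[u]$, the form
\[
s=(3u-1)x_1+ux_2+(1-2u)x_3+(1-2u)x_4
\]
is idempotent and satisfies $s(x,y,z,x)=s(y,x,y,z)$, so it is Taylor. At $u=2/5$, every form built from $s$ and $0$ has nonnegative coefficients with sum at most $1$. The units of $\Z[u]$ are $\pm1$, so no such form has two invertible coefficients.
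\end{example}

A doubly spanning form will serve as the replacement. The difficulty is that its two halves are only split surjective on homotopy groups. To realize the splittings by maps, one needs the very multiplication that is to be constructed. We resolve this by gaining one Postnikov stage at a time.

\subsection{Postnikov Sections}

From here to the end of Section~\ref{sec:finite}, maps are pointed, and equations are equations of pointed homotopy classes.

Let $X\to X_m$ be the $m$-th Postnikov section. It is an isomorphism on $\pi_j$ for $j\le m$, and $\pi_j(X_m)=0$ for $j>m$. Thus $X_0$ is a point. Taking the $m$-th section is a product preserving functor on the pointed homotopy category. So an operation on $X$ or on $X_{m+1}$ induces an operation on $X_m$, which we call its \de{truncation}. We denote the truncations of a polymorphism of $X$ by the same letter. The truncation of $a\in[W,X_{m+1}]$ is its image in $[W,X_m]$.

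Put $A=\pi_{m+1}(X)$. As $X$ is simple, there is a fibre sequence
\[
K(A,m+1)\xrightarrow{\ \iota\ }X_{m+1}\longrightarrow X_m\xrightarrow{\ k\ }K(A,m+2).
\]
For $a\in[W,X_m]$ we write $k(a)=a^*k\in H^{m+2}(W;A)$. The $k$-invariants are natural: a map $g\colon Y\to X$ of simple complexes satisfies $g^*k_X=g_*k_Y$, where $g_*$ changes the coefficients. Applying this to a polymorphism $f$ of $X$ and to the projections $X^n\to X$ gives
\begin{equation}\label{eq:k}
k(f(a_1,\dots,a_n))=\sum_i(f_i)_*k(a_i)\qquad\text{for }a_1,\dots,a_n\in[W,X_m].
\end{equation}

The next lemma is classical; see \cite{Kah63}. Here and below, $x$ and $y$ denote the two projections from the square of a space.

\begin{lemma}\label{lem:lift}
A multiplication $\mu$ on $X_m$ with $k(\mu)=k(x)+k(y)$ is the truncation of a multiplication on $X_{m+1}$.
\end{lemma}
\begin{proof}
By assumption, $k$ carries $\mu$ to the addition of $K(A,m+2)$ up to homotopy. On homotopy fibres we obtain a map $\nu\colon X_{m+1}^2\to X_{m+1}$ which truncates to $\mu$ and induces addition on $A$. Its axes are homotopy equivalences and truncate to the identity. Now apply (H1).
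\end{proof}

\begin{lemma}\label{lem:central}
Suppose that $X_{m+1}$ has a multiplication. Let $f$ be an $n$-ary operation on $X_{m+1}$, let $a_i\in[W,X_{m+1}]$ and let $h_i\in H^{m+1}(W;A)$. Then
\[
f(a_1\cdot\iota h_1,\dots,a_n\cdot\iota h_n)=f(a_1,\dots,a_n)\cdot\iota\Bigl(\sum_i(f_i)_*h_i\Bigr).
\]
Moreover, if $a,a'\in[W,X_{m+1}]$ have the same truncation, then $a'=a\cdot\iota h$ for some $h$.
\end{lemma}
\begin{proof}
Put $V=X_{m+1}^n$ and $K=K(A,m+1)^n$. Both sides of the formula are given by maps $V\times K\to X_{m+1}$, and these agree on $V$. They also agree on $K$: the map $f(\iota h_1,\dots,\iota h_n)$ truncates to $0$, so it lifts through $\iota$, and a map $K\to K(A,m+1)$ is determined by its effect on $\pi_{m+1}$.

As $V$ is connected and $K$ is $m$-connected, we can choose models in which all cells of $V\times K$ outside $V\vee K$ have dimension at least $m+2$. The homotopy groups of $X_{m+1}$ vanish in these dimensions. So the homotopy on $V\vee K$ extends to $V\times K$.

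For the last statement, write $a'=a\cdot c$ by (H2). By (H2) for $X_m$, the class $c$ truncates to $0$, so it lifts through $\iota$.
\end{proof}

\begin{cor}\label{cor:rigid}
Suppose that $X_{m+1}$ is an H-space, and let $f\colon X_{m+1}^p\times X_{m+1}^q\to X_{m+1}$ be a map. Let $a,a'\in[W,X_{m+1}]^p$ have the same truncation, and likewise $b,b'\in[W,X_{m+1}]^q$. If $f(a,0)=f(a',0)$ and $f(0,b)=f(0,b')$, then $f(a,b)=f(a',b')$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:central}, there is a class $c$ with $f(a',d)=f(a,d)\cdot c$ for all $d\in[W,X_{m+1}]^q$. Taking $d=0$ shows $c=0$. Hence $f(a,b)=f(a',b)$. Symmetrically, $f(a',b)=f(a',b')$.
\end{proof}

\subsection{A Doubly Spanning Form Gives a Multiplication}

\begin{thm}\label{thm:criterion}
Let $X$ be a simple complex and let $f\colon X^p\times X^q\to X$ be a map. Suppose that there are $w_1,\dots,w_{p+q}\in R(X)$ such that
\[
\sum_{i\le p}f_iw_i\qquad\text{and}\qquad\sum_{i>p}f_iw_i
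\]
are automorphisms of $\pi_*(X)$. Then $X$ is an H-space. In particular, this holds if $L(X)$ contains a doubly spanning form.
\end{thm}

We first outline the argument. We use $f$ to turn any multiplication $\mu$ on $X_m$ into a new one, $\Phi(\mu)$. The new multiplication always lifts to $X_{m+1}$, and it depends only on the truncation of $\mu$ to $X_{m-1}$. So $\Phi$ has a fixed point at every stage, and these fixed points fit together.

\begin{proof}
Fix for each $w_i$ an expression as a signed sum of endomorphisms induced by self-maps of $X$. Given a multiplication $\mu$ on $X_m$, evaluate this expression from left to right, starting at $0$ and using $\cdot$ and $/$ for $+$ and $-$. The result is a self-map $w_i^\mu$ of $X_m$ that induces $w_i$ on homotopy groups. Put
\begin{equation}\label{eq:e}
\begin{aligned}
\sigma_0&=(w_1^\mu,\dots,w_p^\mu),&e&=f(\sigma_0,0),\\
\tau_0&=(w_{p+1}^\mu,\dots,w_{p+q}^\mu),\qquad&e'&=f(0,\tau_0).
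\end{aligned}
\end{equation}
By Whitehead's theorem, $e$ and $e'$ are homotopy equivalences. The maps $\sigma^\mu=\sigma_0e^{-1}$ and $\tau^\mu=\tau_0e'^{-1}$ satisfy
\begin{equation}\label{eq:section}
f(\sigma^\mu,0)=\id=f(0,\tau^\mu).
\end{equation}
Therefore
\[
\Phi(\mu)=f(\sigma^\mu x,\tau^\mu y)
\]
is a multiplication on $X_m$. The constructions of $\sigma^\mu$, $\tau^\mu$ and $\Phi(\mu)$ commute with truncation. We need two properties.

\medskip\noindent\emph{(a) For every multiplication $\mu$ on $X_m$, the multiplication $\Phi(\mu)$ lifts to $X_{m+1}$.} By \eqref{eq:k} and \eqref{eq:section},
\[
k(\Phi(\mu))=k(f(\sigma^\mu x,0))+k(f(0,\tau^\mu y))=k(x)+k(y).
\]
So Lemma~\ref{lem:lift} applies.

\medskip\noindent\emph{(b) If multiplications $\mu,\nu$ on $X_{m+1}$ have the same truncation, then $\Phi(\mu)=\Phi(\nu)$.} The tuples $\sigma^\mu x$ and $\sigma^\nu x$ have the same truncation, and so do $\tau^\mu y$ and $\tau^\nu y$. By \eqref{eq:section}, Corollary~\ref{cor:rigid} applies.

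\medskip
We now construct multiplications $\mu_m$ on $X_m$ such that $\Phi(\mu_m)=\mu_m$ and $\mu_{m+1}$ truncates to $\mu_m$. There is only one choice for $\mu_0$. Given $\mu_m=\Phi(\mu_m)$, choose a lift $\nu$ by (a) and put $\mu_{m+1}=\Phi(\nu)$. This truncates to $\Phi(\mu_m)=\mu_m$. So $\mu_{m+1}$ and $\nu$ have the same truncation, and (b) gives $\Phi(\mu_{m+1})=\Phi(\nu)=\mu_{m+1}$.

Realize the Postnikov tower as a tower of fibrations. By homotopy lifting, the maps $X^2\to X_m$ given by the $\mu_m$ have strictly compatible representatives. They define a map $X^2\to\varprojlim X_m$. The map $X\to\varprojlim X_m$ is a weak equivalence \cite[Corollary 4.68]{Hat02}, so there is a map $X^2\to X$ that truncates to every $\mu_m$. Its axes truncate to the identity at every stage and are thus homotopy equivalences. By (H1), $X$ has a multiplication, and this multiplication still truncates to every $\mu_m$.
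\end{proof}

\section{Finite Complexes}\label{sec:finite}

To obtain a finite set $I$, we apply Lemma~\ref{lem:group} to a finite group and Theorem~\ref{thm:linear} to a finite ring. We begin with a standard finiteness statement.

\begin{lemma}\label{lem:fg}
Let $X$ be a connected finite complex with abelian fundamental group $\pi$, and let $m\ge2$. If $\pi$ acts trivially on $\pi_j(X)$ for $2\le j<m$, then $\pi_m(X)$ is a finitely generated $\Z[\pi]$-module.
\end{lemma}
\begin{proof}
Let $Y$ be the universal cover. By induction on $m$, the groups $\pi_j(Y)$ with $j<m$ are finitely generated. By Serre's theorem, so are the homology groups of $Y_{m-1}$. The relative Hurewicz theorem for $Y\to Y_{m-1}$ gives an exact sequence
\[
H_{m+1}(Y_{m-1})\to\pi_m(Y)\to H_m(Y).
\]
The second map is $\Z[\pi]$-linear. Its kernel is a finitely generated group, and its target is finitely generated over the Noetherian ring $\Z[\pi]$.
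\end{proof}

Now let $X$ be a simple finite complex. By the lemma, its homotopy groups are finitely generated, and hence so are the homology groups of all $X_m$. Let $R_m$ be the image of $R(X)$ in the endomorphism ring of $\pi_*(X_m)$. The rings $R_m/NR_m$ with $N\ge1$ are finite. The next theorem shows that it is enough to consider these rings.

\begin{thm}\label{thm:local}
Let $X$ be a simple finite complex. Suppose that for all $m,N\ge1$, some form in $L(X)$ becomes doubly spanning over $R_m/NR_m$. Then $X$ is an H-space.
\end{thm}
\begin{proof}
It suffices to show that every $X_m$ is an H-space. Indeed, for $m\ge2\dim X$ the maps $[X^2,X]\to[X^2,X_m]$ and $[X,X]\to[X,X_m]$ are bijective, so a multiplication on $X_m$ gives one on $X$.

The space $X_1=K(\pi_1(X),1)$ is an H-space. Assume that $B=X_m$ has a multiplication $\mu$, and let $k\in H^{m+2}(B;A)$ be the next $k$-invariant.

\medskip\noindent\emph{Step 1. The class $k$ has finite order.}

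Use the assumption for $R_{m+1}/2R_{m+1}$. It yields $f$ and $w_i$ such that both sums in Theorem~\ref{thm:criterion} have odd determinant on $\pi_j(X)$ modulo torsion, for all $j\le m+1$. Rationalization is a product preserving functor on simple complexes, so that theorem applies to the rationalization of $X_{m+1}$. A rational H-space is a product of Eilenberg--MacLane spaces \cite[Chapter 9]{MP12}. Thus $k$ vanishes rationally.

\medskip\noindent\emph{Step 2. A finite quotient.}

Put $W=B^2$ and $P=[W,B]$. Let $T$ be the torsion subgroup of $H^{m+2}(B\times W;A)$, which is finite. For $a,a'\in P$ define
\[
a\sim a'\iff(a,\id_W)^*\theta=(a',\id_W)^*\theta\text{ for all }\theta\in T.
\]
These pullbacks lie in the finite torsion subgroup of $H^{m+2}(W;A)$. So $Q=P/{\sim}$ is finite. By Step 1, the pullback of $k$ to $B\times W$ lies in $T$, so $a\sim a'$ implies $k(a)=k(a')$.

Every operation on $B$, including $\cdot$ and $/$, respects $\sim$. To see this, fix all but one of its arguments in $P$. The resulting self-map of $P$ has the form $a\mapsto F\circ(a,\id_W)$ for a map $F\colon B\times W\to B$. It respects $\sim$ because pulling back along $(F,\mathrm{pr}_W)$ maps $T$ into $T$.

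Put $N=|Q|!$, so that the $N$-th power of any permutation of $Q$ is the identity. By (H2), right multiplication by any element is a permutation of $Q$.

\medskip\noindent\emph{Step 3. If $e\colon B\to B$ induces $1+N\rho$ with $\rho\in R_m$, then $e^Na\sim a$ for all $a\in P$.}

It suffices to show that $e$ acts surjectively on $Q$. Fix $a\in P$. We show by induction on $j\le m$ that there are $b\in P$ and $a'\sim a$ such that $eb$ and $a'$ agree in $[W,X_j]$. For $j=0$ this is trivial, and for $j=m$ it is the assertion.

Let $b$ and $a'$ work for $j-1$. Write $a'=(eb)\cdot c$ with $c\in P$. The image of $c$ in $[W,X_j]$ is $\iota h$ for some $h\in H^j(W;\pi_j(X))$. As in the proof of Theorem~\ref{thm:criterion}, there is a self-map $\rho^\mu$ of $B$ that induces $\rho$. Put $d=\rho^\mu c$. By Lemma~\ref{lem:central}, the image of $d$ in $[W,X_j]$ is $\iota(\rho_*h)$. The same lemma, applied to the multiplication itself, gives $(v\cdot\iota h_1)\cdot\iota h_2=v\cdot\iota(h_1+h_2)$ for all $v,h_1,h_2$. So in $[W,X_j]$ we have
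\[
e(b\cdot c)=(eb)\cdot\iota(h+N\rho_*h)=(\cdots((a'\cdot d)\cdot d)\cdots)\cdot d,
\]
with $N$ factors $d$. The right-hand side, formed in $P$, is equivalent to $a'$ by the choice of $N$. This completes the induction.

\medskip\noindent\emph{Step 4. A multiplication that lifts.}

Use the assumption for $R_m/NR_m$. It yields $f$ and $w_i$ such that the maps $e$ and $e'$ defined by \eqref{eq:e} satisfy the hypothesis of Step 3. Put
\[
\nu=f(\sigma_0e^{N-1}x,\ \tau_0e'^{\,N-1}y)\in P.
\]
The axes of $\nu$ are $e^N$ and $e'^{\,N}$. By \eqref{eq:k} and Step 3,
\[
k(\nu)=k(e^Nx)+k(e'^{\,N}y)=k(x)+k(y).
\]
Now define
\[
\mu'=\bigl(\nu/(e^Nx\cdot e'^{\,N}y)\bigr)\cdot(x\cdot y).
\]
The first factor is $0$ on both axes, so $\mu'$ is a multiplication. By Step 3 we have $\mu'\sim(\nu/(x\cdot y))\cdot(x\cdot y)=\nu$. Hence $k(\mu')=k(x)+k(y)$, and $X_{m+1}$ is an H-space by Lemma~\ref{lem:lift}.
\end{proof}

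\section{Conclusion}\label{sec:conclusion}

We now assemble the proofs of the statements in Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two cases exclude each other by Lemma~\ref{lem:easy}.

Suppose that $X$ is not simple. Then $G=\pi_1(X)$, or $G=\pi_m(X)\rtimes\pi_1(X)$ for some $m\ge2$, is nonabelian. Both constructions are product preserving functors on pointed spaces. Every polymorphism is homotopic to a pointed one, and freely homotopic pointed maps induce homomorphisms that differ by conjugation with an element of $\pi_1(X)$. So there is a clone homomorphism $\hPol(X)\to\hPol(G)$. By Lemmas~\ref{lem:group} and~\ref{lem:detector}, we are in the second case.

Suppose that $X$ is simple, and apply Theorem~\ref{thm:linear} to $L(X)$. If $L(X)$ has a detector, we are in the second case by Lemma~\ref{lem:detector}. Otherwise it contains a doubly spanning form, and $X$ is an H-space by Theorem~\ref{thm:criterion}.
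\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Taylor}]
The implications $2\Rightarrow3\Rightarrow4$ are clear.

$4\Rightarrow1$. An operation that is idempotent up to homotopy restricts to every component, and so do the homotopies that witness the Taylor identities. By Lemma~\ref{lem:easy}, no component is in the second case of Theorem~\ref{thm:main}.

$1\Rightarrow2$. This implication is essentially known, and we include a proof of the strict form. First let $X$ be connected. By homotopy extension, we can choose a multiplication for which $0$ is a strict unit. Order the vertices of $X$ and give $X^3$ the product triangulation. It has the subcomplexes
\[
D=\{(x,y,z)\mid x=y\text{ or }y=z\},\qquad D'=\{(a,y,b)\mid a=0\text{ or }b=0\}.
\]
The Maltsev identities prescribe a map $m_0\colon D\to X$, which we have to extend to $X^3$.

The map $\phi(a,y,b)=(a\cdot y,\,y,\,b\cdot y)$ is an isomorphism on homotopy groups. So are its restrictions $\{a=0\}\to\{x=y\}$ and $\{b=0\}\to\{y=z\}$, and its restriction to the intersections of these pieces. By Whitehead's theorem and the gluing lemma, $\phi\colon X^3\to X^3$ and $\phi\colon D'\to D$ are homotopy equivalences.

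On $D'$, the map $m_0\phi$ agrees with $M(a,y,b)=a\cdot(b\cdot y)$. If $\psi$ is a homotopy inverse of $\phi\colon X^3\to X^3$, it follows that $M\psi|_D\simeq m_0$. By homotopy extension, $m_0$ extends to $X^3$.

For disconnected $X$, use these operations on the cubes $C^3$ of the components. Use the third projection on $C\times C\times C'$ for components $C\ne C'$, and the first projection everywhere else.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $X$ is simple, then by Theorem~\ref{thm:local} the image of $L(X)$ over some finite ring $R_m/NR_m$ contains no doubly spanning form. Theorem~\ref{thm:linear} and Lemma~\ref{lem:detector} give a finite $I$.

Otherwise, we claim that the group $G$ in the proof of Theorem~\ref{thm:main} can be chosen finitely generated and with a nonabelian finite quotient $F$. If $\pi_1(X)$ is nonabelian, this is the assumption. If it is abelian, take the least $m$ such that it acts nontrivially on $\pi_m(X)$. By Lemma~\ref{lem:fg}, $G=\pi_m(X)\rtimes\pi_1(X)$ is a finitely generated metabelian group. Such groups are residually finite \cite{Hal59}, which proves the claim.

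Let $M$ be the intersection of the kernels of the finitely many homomorphisms $G\to F$. Then $G/M$ is finite and nonabelian, and every endomorphism of $G$ maps $M$ into $M$. So there is a clone homomorphism $\hPol(G)\to\hPol(G/M)$. Lemmas~\ref{lem:group} and~\ref{lem:detector} give a finite $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Integer matrices act on $\mathbb{R}^k/\Z^k$, so $2\Rightarrow3$. The implication $3\Rightarrow1$ is clear.

For $1\Rightarrow2$, let $X$ be such a complex and $G=\pi_1(X)$. We first arrange that $G$ is abelian or has a nonabelian finite quotient. If all finite quotients of $G$ are abelian, then $G/G''$ is abelian, because it is residually finite \cite{Hal59}. So the commutator subgroup $G'$ is perfect. It is the normal closure of finitely many elements, so the plus construction $X^+$ with respect to $G'$ is a finite complex. It has the homology of $X$ and an abelian fundamental group. The maps $X^n\to(X^+)^n$ are acyclic, so every map $X^n\to X^+$ factors through $(X^+)^n$, uniquely up to homotopy \cite{HH79}. This gives a clone homomorphism $\hPol(X)\to\hPol(X^+)$, and we replace $X$ by $X^+$.

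If $X$ is not an H-space, then $\Sigma$ is $I$-undemanding for a finite $I$ by Theorem~\ref{thm:finite}. The shuffles make $\Z^I$ a linear model. If $X$ is an H-space, then by Theorem~\ref{thm:Browder} and Lemma~\ref{lem:fg}, some $\pi_j(X)$ modulo torsion is $\Z^k$ with $k\ge1$. This group is a linear model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
All the complexes are H-spaces by Theorem~\ref{thm:main}, so by (H3) we may work with pointed classes. The terms in the symbols of $\Sigma$ and $0$ act on the direct sum of all homotopy groups of all the complexes. They form a linear clone over the ring spanned by the unary terms. This clone satisfies $\Sigma$, so it has no detector by Lemma~\ref{lem:detector}. By Theorem~\ref{thm:linear}, we can carry out the proof of Theorem~\ref{thm:criterion} for all the complexes with the same term $f$ and the same expressions for the $w_i$. We take the resulting multiplications.

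Let $g\colon X\to X'$ commute with the operations, and let $\mu_m$ and $\mu_m'$ be the fixed points of $\Phi$ constructed on $X_m$ and $X'_m$. We show by induction that $g$ induces an H-map $X_m\to X_m'$. This is trivial for $m=0$. If it holds for $m$, then at this stage $g$ also commutes with $/$, and hence with all maps in \eqref{eq:e} and with $e^{-1}$ and $e'^{-1}$.

Let $\sigma,\tau$ and $\sigma',\tau'$ be the maps from \eqref{eq:section} for $\mu_{m+1}$ and $\mu'_{m+1}$, and apply $g$ to tuples coordinatewise. Then $g\sigma$ and $\sigma'g$ have the same truncation, and $f(g\sigma,0)=g=f(\sigma'g,0)$. The analogous statements hold for $\tau$. Corollary~\ref{cor:rigid} gives
\[
g\mu_{m+1}=f(g\sigma x,g\tau y)=f(\sigma'gx,\tau'gy)=\mu'_{m+1}(gx,gy).
\]
Finally, $[X^2,X']\to[X^2,X'_m]$ is injective for $m\ge2\dim X$. So $g$ is an H-map.
\end{proof}

\section{Generalizations}

\subsection{A Trichotomy for Identities}

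Theorem~\ref{thm:main} can be read with the identities fixed and the space varying. It then says that a set of identities either admits only H-spaces, or admits every connected homotopy type as a factor. Call a connected complex a \de{homotopy model} of $\Sigma$ if it satisfies $\Sigma$ up to homotopy.

\begin{thm}
Every set $\Sigma$ of identities is of exactly one of three types.
\begin{enumerate}
\item $\Sigma$ has no nonzero linear model. Then all homotopy models are contractible.
\item $\Sigma$ has a nonzero linear model and is strongly demanding. Then all homotopy models are H-spaces, and some are not contractible.
\item $\Sigma$ is $I$-undemanding for some nonempty $I$. Then every connected complex is, up to homotopy, a direct factor of a homotopy model.
\end{enumerate}
\end{thm}
\begin{proof}
If $\Sigma$ is $I$-undemanding, then $\Z^I$ is a nonzero linear model. So the three types are exclusive and exhaustive. In the third case, $Y^I$ satisfies $\Sigma$ for every connected complex $Y$. So does the realization $|\Sing(Y^I)|$ of its singular set, because $|\Sing(-)|$ preserves finite products. Up to homotopy, this complex has $Y$ as a factor.

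In the first two cases, homotopy models are H-spaces by Theorem~\ref{thm:main}. Their homotopy groups are therefore linear models, and in the first case they vanish. Conversely, a nonzero linear model $A$ gives the homotopy model $K(A,1)$.
\end{proof}

\subsection{Omitting Connectedness or Finiteness}

Without idempotence, connectedness is necessary. For any space $Y$, put $x\cdot y=x$ on $Y$ and add an isolated point as a unit. The resulting space satisfies the strongly demanding identities from Lemma~\ref{lem:easy}.

Theorem~\ref{thm:finite} fails for infinite complexes, even simply connected ones.

\begin{example}\label{ex:infinite}
The identities $p(f(x,y))=x$ and $q(f(x,y))=y$ hold in $\Sh(\N)$, and hence on $X=|\Sing((\Sph^2)^{\N})|$. By Lemma~\ref{lem:easy} or otherwise, they say nothing about a multiplication: $X$ has $\Sph^2$ as a homotopy retract, so it is not an H-space. The identities force $f$ to be injective, so they do not hold in $\Sh(I)$ for any finite nonempty $I$.
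\end{example}

We do not know whether the assumption on the fundamental group is needed.

\begin{question}
Can $I$ be chosen finite for every connected finite complex that is not an H-space?
\end{question}

\section{Applications}

\subsection{Social Choice}

A \de{rule} on $X$ is a continuous idempotent polymorphism, and its arguments are the \de{agents}. The composite $f(g_1,\dots,g_n)$ describes a decision in two stages.

\begin{thm}
For a connected simplicial complex $X$, exactly one of the following holds.
\begin{enumerate}
\item $X$ is an H-space and has a Taylor rule for three agents.
\item One can assign to every rule $f$ one of its agents $d(f)$, in such a way that $d$ is homotopy invariant, assigns $j$ to the $j$-th projection, and satisfies $d(f(g_1,\dots,g_n))=d(g_{d(f)})$. In this case there is no Taylor rule for any number of agents.
\end{enumerate}
If $X$ is finite and not contractible, the first case requires Poincar\'e duality, Euler characteristic $0$ and $\pi_2(X)=0$.
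\end{thm}
\begin{proof}
If $X$ is an H-space, take the Maltsev rule from Theorem~\ref{thm:Taylor}. Otherwise, compose the homomorphism from Theorem~\ref{thm:main} with the one from Lemma~\ref{lem:easy}. The last sentence is Theorem~\ref{thm:Browder}.
\end{proof}

\subsection{Solution Spaces of Constraint Satisfaction Problems}

\begin{cor}
Consider a relational structure on a topological space $B$ that has a continuous idempotent Taylor polymorphism. Let $S\subseteq B^d$ be defined by a primitive positive formula. Then every path component of $S$ is weakly equivalent to an H-space. If $S$ is semialgebraic, then each of its components is contractible or has Euler characteristic $0$.
\end{cor}
\begin{proof}
The polymorphism acts coordinatewise on $S$, and hence on $|\Sing(S)|$ and on each of its components. These are H-spaces by Theorem~\ref{thm:main} and Lemma~\ref{lem:easy}. A semialgebraic set is homotopy equivalent to a finite complex, so Theorem~\ref{thm:Browder} applies.
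\end{proof}

\subsection{Simplicial Polymorphisms}

For idempotent Taylor identities, the following is the contractibility theorem of \cite{Mey24}; see also \cite{LZ05,MO24}. Our results give it without idempotence.

\begin{cor}
A connected finite abstract simplicial complex whose simplicial polymorphisms satisfy a strongly demanding set of identities is contractible.
\end{cor}
\begin{proof}
Let $X$ be the realization. Realization preserves finite products up to homotopy equivalence, so the simplicial polymorphisms map homomorphically to $\hPol(X)$. By Theorem~\ref{thm:main}, $X$ is an H-space. The simplicial polymorphisms, which include the constants, induce a linear clone $L\subseteq L(X)$ with finitely many unary forms. By Theorem~\ref{thm:linear} and Lemma~\ref{lem:detector}, $L$ contains a doubly spanning form $f$.

Substitute a copy of $f$ in new variables for each variable, and repeat this. We obtain forms with arbitrarily many disjoint tuples of variables whose coefficients each generate $R(X)$ as a right ideal.

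If $X$ is not contractible, then some $V=\pi_j(X)\otimes\Q$ is nonzero by Theorem~\ref{thm:Browder}. Each of the tuples has a coefficient that is nonzero on $V$. So some $a\in L_1$ that is nonzero on $V$ occurs arbitrarily often as a coefficient of a single form. Identifying $n$ of these variables and setting all others to $0$ shows that $na\in L_1$ for all $n\ge1$. These elements are distinct, a contradiction.
\end{proof}

\end{document}
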